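\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\mr}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Horseshoes with a cubic tangency at the boundary of uniform
hyperbolicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leplaideur and Rios introduced a family of horseshoes with a cubic heteroclinic
tangency. They proved that these maps lie at the boundary of uniform
hyperbolicity, are hyperbolic off the orbit of tangency, have invariant
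manifolds at every point, and are H\"older conjugate to a subshift of finite
type. We give a short proof of this theorem. Differences of orbits and tangent
vectors obey the same kind of linear recursion, and one inequality between
consecutive returns to the critical region makes this recursion diagonally
dominant. The conjugacy, the manifolds, the growth rates and the hyperbolicity
of the approximating maps all follow from that inequality.
\end{abstract}

\section{Introduction}

\subsection{Background}

A system can lose uniform hyperbolicity and keep its topological dynamics. This
may happen when a stable and an unstable leaf become tangent but still cross,
as they do at a cubic tangency. For Anosov maps this bifurcation was studied by
Enrich \cite{E} and by Bonatti, D\'{\i}az and Vuillemin \cite{BDV}. Horita,
Muniz and Sabini \cite{HMS} showed that one of the two leaves can be
non-periodic, so that the bifurcating map is Kupka-Smale. Gogolev \cite{G}
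obtained a H\"older conjugacy for a related, less smooth example with a
tangency of order less than three. We refer to \cite{R,CLR,LR06} for horseshoes
with an internal quadratic tangency, and to \cite{CP} for a recent general
study of the obstructions to hyperbolicity on surfaces.

In \cite{LR}, Leplaideur and Rios gave an explicit horseshoe with a cubic
tangency whose itinerary can be prescribed. Their analysis has several stages.
A cone field is defined piece by piece along the orbits. The unstable leaves
come from a graph transform with bounds on the curvature, and the stable leaves
from a separate construction with nested regions. A local product structure is
then established, and the coding is deduced from it. We know of no other proof
of their theorem.

Here these stages are replaced by one estimate. The difference of two orbits
with the same itinerary obeys a linear recursion, which becomes the action of
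the derivative when the two orbits coincide. Read at the returns to the critical
region, it is a three-term recurrence whose diagonal coefficient $q_i$ is small
near the tangency. An orbit passing near the tangency follows the critical orbit
for a long time before and after, and two such periods cannot overlap. For
consecutive returns $i<j$ this gives
\[
q_iq_j\ge 16\,\lambda^{j-i-2},
\]
where $\lambda$ is the rate of contraction of the horseshoe. Once the unknown is
multiplied by $\sqrt{q_i}$, the off-diagonal coefficients are therefore
exponentially small in $j-i$, however close to the tangency the orbits pass.

\subsection{Statement of results}

The family $\CA$ and the critical point $\xi$ are defined in
Section~\ref{sec-map}. We write $\CO(\xi)$ for the orbit of $\xi$ and
$\Lambda=\bigcap_{k\in\Z}F^{-k}([0,1]^2)$. A map is called uniformly hyperbolic
when this maximal invariant set is hyperbolic. The \emph{critical tubes} of an
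orbit are disjoint intervals of time around its returns to the critical region
(Definition~\ref{def-tube}). Between any two returns there is a time lying in no
tube.

\medskip
\noindent{\bf Theorem} (Leplaideur and Rios \cite{LR}).
{\it Let $F\in\CA$.
\begin{enumerate}
\item $F$ is a limit of uniformly hyperbolic diffeomorphisms and is not one of
them. The orbit $\CO(\xi)$ is a heteroclinic tangency between two points of the
limit set.
\item $F|_\Lambda$ is conjugate to the subshift on nine symbols with the matrix
\eqref{eq-matrix}. The conjugacy and its inverse are H\"older continuous.
\item Over $\Lambda\setminus\CO(\xi)$ there is an invariant splitting
$E^u\oplus E^s$. For each point $M$ of this set there is $C_M>0$ such that
\begin{align*}
\|DF^n|_{E^u(M)}\|&\ge C_M^{-1}\rho^{n/5}&&\text{for all }n\ge0,\\
\|DF^n|_{E^s(M)}\|&\le C_M\lambda^{n/2}&&\text{for all $n\ge0$ outside the
critical tubes,}
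\end{align*}
and $\|DF^n|_{E^s(M)}\|\to0$ as $n\to+\infty$. Here $\lambda<1<\rho$ are the
constants in \eqref{eq-rates}.
\item The stable and unstable sets of every point of $\Lambda$ are injectively
immersed $C^1$ curves, tangent to $E^s$ and $E^u$.
\item The only tangency in $\Lambda$ is $\CO(\xi)$. It is the orbit of a cubic
tangency between $W^u(P)$ and $W^s(Q)$, where $P$ is a fixed point and
$Q\in\Lambda$. The leaf of $Q$ can be prescribed in a Cantor set of stable
leaves.
\end{enumerate}}

\noindent{\bf Corollary.}
{\it Each H\"older continuous function on $\Lambda$ has exactly one equilibrium
state.}

\medskip
The exponential contraction in item 3 is measured outside the tubes. This is
also its meaning in \cite[Proposition 3.12]{LR}, where it is proved along pieces
of orbit made of whole tubes, with a weaker rate. The restriction is necessary:
Proposition~\ref{prop-sharp} shows that for some $F\in\CA$ no exponential bound
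holds at all times.

No result of \cite{LR} is used below, but several ideas are borrowed. The model
and its approximations come from \cite{LR}. So do the tubes, which go back to
the bound periods of Benedicks and Carleson \cite{BC}. The two distance
estimates behind Lemma~\ref{lem-key} refine those in the proof of
\cite[Lemma 3.3]{LR}. Treating orbits as solutions of a diagonally dominant
recurrence is the method of the anti-integrable limit \cite{AA,SM}, and working
with pairs of orbits is in the spirit of Lewowicz \cite{L}.
Lemma~\ref{lem-cross} is the usual crossing argument \cite{M}. The exponential
weights in Proposition~\ref{prop-holder} imitate those of Combes and Thomas
\cite{CT}, and the passage from chords to tangents is familiar from the
Hadamard-Perron theorem \cite[Section 6.2]{KH}. Our contribution is the weight
$\sqrt{q_i}$ and its use for differences of orbits.

Section~\ref{sec-map} describes the maps. Section~\ref{sec-pairs} contains the
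main estimate and the conjugacy. Section~\ref{sec-mani} treats the invariant
manifolds and the growth of vectors. The remaining assertions are proved in
Section~\ref{sec-final}.

\section{The map and the parameters}\label{sec-map}

\subsection{The affine horseshoe $F_0$}

Let $\CQ=[0,1]^2$ and fix constants with
\begin{equation}\label{eq-rates}
3<\rho<\sigma<\lambda^{-1}<\rho^{6/5}.
\end{equation}
Let $F_0$ be a diffeomorphism of the plane such that $\CQ\cap F_0^{-1}(\CQ)$
consists of three rectangles of full width, the \emph{rows} $H_0,H_1,H_2$,
numbered from the bottom. Their images $V_a=F_0(H_a)$ are rectangles of full
height, the \emph{columns}, numbered from the left. Distinct rows are at distance
at least $d>0$, and so are distinct columns. Near each row $F_0$ is affine. It
is $(x,y)\mapsto(\lambda x,\sigma y)$ near $H_0$. Its derivative is
$-\mathrm{diag}(\lambda,\sigma)$ near $H_1$ and
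$\mathrm{diag}(\pm\lambda,\pm\rho)$ near $H_2$.

The nine symbols are the rectangles $R_{7+a-3a'}=V_a\cap H_{a'}$, and their
transition matrix is given by
\begin{equation}\label{eq-matrix}
A_{ij}=1\iff R_i\subset H_a\text{ and }R_j\subset V_a\text{ for some }a.
\end{equation}
This subshift is the two-block presentation of the full shift on $\{0,1,2\}$, so
we code orbits by the rows they pass through. Prescribing the rows of an
$F_0$-orbit at the times $0,\dots,k-1$ defines a \emph{horizontal strip of
generation $k$}. Prescribing them at the times $-n,\dots,-1$ defines a
\emph{vertical strip of generation $n$}. The intersection of two such strips is
a \emph{rectangle of generation $(n,k)$}.

\subsection{The family $\CA$}

A sequence $\omega^*\in\{0,1,2\}^\Z$ is \emph{admissible} if $\omega^*_n=0$ for
$n<0$, if $\omega^*_0\omega^*_1=10$, and if $\omega^*_1\omega^*_2\dots$ contains
infinitely many $1$'s and $2$'s but neither of the words $00$ and $01$. The
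\emph{critical point} $\xi=(0,\xi_2)\in R_4$ is the point with itinerary
$\omega^*$ under $F_0$. Its forward iterates avoid $R_4\cup R_7$.

\begin{definition}
A $C^r$ diffeomorphism $F$ of the plane, $1\le r\le\infty$, belongs to $\CA$ if
the following holds for some $F_0$, some admissible $\omega^*$, positive
constants $\alpha,\beta,b,c,\eps$ and positive integers $n_c,k_c$.
\begin{enumerate}
\item[(F1)] The points $F(\xi)$ and $F_0(\xi)$ have the same height. On the
\emph{critical region} $\mr=[0,\alpha]\times[\xi_2-\beta,\xi_2+\beta]$,
\[
F(\xi+(x,y))=F(\xi)+\bigl(-\eps y,\ bx-cy(y^2+x)\bigr),
\]
where $b=2c\beta$, $\ 1<3c\beta<1/\eps$ and $12\beta\le d\lambda$.
\item[(F2)] $F=F_0$ outside a closed rectangle $U$ which contains $\mr$ in its
interior and on which $F_0$ is affine. The set $U\cap\CQ$ lies in the rectangle
of generation $(n_c,k_c)$ of $\xi$. The rectangle of generation $(n_c+1,k_c+1)$
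of $\xi$ lies in $\mr$, and $U$ meets no other rectangle of that generation.
\item[(F3)] $F(U\cap\CQ)\subset V_1$. No point $(x,y)\in U$ with
$0\le x\le\lambda^{n_c+1}$ and $|y-\xi_2|\ge\beta$ is sent to the horizontal
strip of generation $k_c$ of $F_0(\xi)$.
\end{enumerate}
\end{definition}

This includes the maps of \cite[Section 2]{LR}, where $\alpha,\beta,\eps$ are
called $\alpha_{max},\beta_{max},\eps_1$. There $k_c$ is large and
$\beta\le d\rho^{-k_c}$, which implies $12\beta\le d\lambda$ as soon as
$k_c\ge4$. Condition (F3) puts into words the gluing that is described there
partly by figures: the image stays in the middle column, and the arcs prolonging
the cubics stay off the strip that the cubics cross. The other inequalities of
\cite{LR} are not needed.

We record some immediate consequences. We have $F(U)=F_0(U)$,
$U\cap\CQ\subset R_4$ and $F(H_a)\subset V_a$. A point of $\CQ$ has its image in
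$\CQ$ exactly when it lies in a row, and the two horizontal sides of a row are
sent into the two horizontal sides of $\CQ$. Finally $F^n(\xi)\in H_{\omega^*_n}$
for all $n$, and $F^n(\xi)\notin R_4$ for $n\ne0$.

\subsection{Choice of the parameters}

The next lemma serves only to show that the critical itinerary can be
prescribed. It follows the construction of \cite{LR}, where $\sigma$ is large
and $d$ is close to $\frac12$.

\begin{lemma}\label{lem-exist}
If $d\sigma>3$, every admissible sequence is the critical itinerary of a map in
$\CA$.
\end{lemma}
\begin{proof}
Take $k_c$ large with $\omega^*_{k_c}=1$, and let $h$ be the height of the
horizontal strip of generation $k_c+1$ of $\xi$. The gaps above and below this
strip have height at least $d\sigma h>3h$. Put $\beta=2h$, $c=\sigma/\beta^2$
and $b=2c\beta$. Take $n_c$ large, with $\alpha=\lambda^{n_c+1}<\beta^2/10$. Let
$J=[\xi_2-3h,\xi_2+3h]$ and $U=[-\alpha,2\alpha]\times J$, and let $F(\xi)$ be
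the centre of $B=F_0([0,\alpha]\times J)$.

For small $\eps$, the formula in (F1) embeds $\mr$ in the interior of $B$ and
preserves orientation. The horizontal sides of $\mr$ go to vertical distance
between $1.4\,\sigma h$ and $2.6\,\sigma h$ from $F(\xi)$, on opposite sides of
the strip in (F3), whose height is $\sigma h$. Join their images to the
horizontal sides of $B$ by two ribbons in $B$ that avoid this strip. We get an
embedding of $[0,\alpha]\times J$ in $B$, equal to $F_0$ near both ends. By the
isotopy extension theorem it extends to a diffeomorphism $U\to F_0(U)$ equal to
$F_0$ near $\partial U$. The image of $U\cap\CQ$ is the part of $F_0(U)$ to the
left of an arc in $B$, so it lies in $V_1$.
\end{proof}

\section{Pairs of orbits and the conjugacy}\label{sec-pairs}

In this section and the next we allow $y^2+x$ to be replaced in (F1) by
$y^2+x+\theta$, for a fixed $\theta\ge0$. This will cover the approximating maps
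at no extra cost. We write $M_n=F^n(M)$ and use the maximum norm. The letter $C$
stands for positive constants depending only on $F$.

\subsection{Itineraries}

\begin{lemma}\label{lem-cross}
Given a word $\omega_s\dots\omega_{t-1}$ and $x,y\in[0,1]$, there is an orbit
with $M_n\in H_{\omega_n}$ for $s\le n<t$, such that $M_s$ has abscissa $x$ and
$M_t$ has ordinate $y$. One may take $s=-\infty$ or $t=+\infty$, dropping the
condition at each infinite end.
\end{lemma}
\begin{proof}
A path joining the horizontal sides of $\CQ$ within $\CQ$ has a subpath that
crosses $H_a$ within $H_a$. The image of this subpath again joins the horizontal
sides of $\CQ$. Iterate, starting from $\{x\}\times[0,1]$. The infinite cases
follow by compactness.
\end{proof}

\begin{lemma}\label{lem-visit}
Let $M_n\in H_{\omega_n}$ for $-n_c-1\le n\le k_c$. If $\omega_n=\omega^*_n$ for
all these $n$, then $M\in\mr$. Otherwise $M\notin U$.
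\end{lemma}
\begin{proof}
Suppose $M\in U$. Its abscissa is at most $\lambda^{n_c}$, so its first $n_c$
preimages are preimages under $F_0$. The last of them lies in a column. Hence
$M$ lies in a vertical strip of generation $n_c+1$, which by (F2) is that of
$\xi$. Likewise, $M_1\in V_1\cap F_0(U)$ lies in the horizontal strip of
generation $k_c-1$ of $F_0(\xi)$. It therefore avoids $R_4$ and follows $F_0$ for
$k_c-1$ steps, after which it lies in a row. Hence $M_1$ lies in a horizontal
strip of generation $k_c$, which by (F2) is that of $F_0(\xi)$. So the two words
agree, and $M\in\mr$ by (F3).

Conversely, suppose that the words agree and $M\notin U$. The other points of the
segment are outside $R_4$, so the whole segment is an $F_0$-orbit. Then $M$ lies
in the rectangle of generation $(n_c+1,k_c+1)$ of $\xi$, which is contained in
$U$. This is a contradiction.
\end{proof}

\subsection{The recursion for differences}

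\begin{definition}
Two orbits $(M_n)$ and $(\wt M_n)$, possibly equal, form a \emph{pair} on an
interval of times if at each of these times they lie in the same row and are
either both in $\mr$ or both outside $U$. The times at which they are in $\mr$
are the \emph{visits}.
\end{definition}

By Lemma~\ref{lem-visit}, every orbit in $\Lambda$ forms a pair with itself. At
a visit $i$ of a pair, write $M_i=\xi+(x,y)$ and $\wt M_i=\xi+(\wt x,\wt y)$,
and put
\[
p_i=b-c\,\frac{y+\wt y}{2},\qquad
q_i=c\Bigl(y^2+y\wt y+\wt y^{\,2}+\frac{x+\wt x}{2}+\theta\Bigr).
\]
The difference $z_n=(u_n,v_n)=M_n-\wt M_n$ satisfies
\begin{equation}\label{eq-rec}
\begin{aligned}
u_{i+1}&=-\eps v_i,& v_{i+1}&=p_iu_i-q_iv_i&&\text{at a visit }i,\\
u_{n+1}&=\pm\lambda u_n,& v_{n+1}&=\pm\mu_nv_n&&\text{at the other times,}
\end{aligned}
\end{equation}
where the signs and $\mu_n\in\{\rho,\sigma\}$ are those of the row. Any sequence
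$z_n=(u_n,v_n)$ obeying \eqref{eq-rec} is called a \emph{solution}. When the two
orbits coincide, the solutions are the orbits of tangent vectors under $DF$.

Let $Y$ and $\wt Y$ be the signed heights of $M_{i+1}$ and $\wt M_{i+1}$ above
$F(\xi)$. We have $|Y|\le c\beta(3x+y^2+\theta)$ and
$y^2+y\wt y+\wt y^{\,2}\ge\frac12(y^2+\wt y^{\,2})\ge\frac14(y-\wt y)^2$. Hence
\begin{equation}\label{eq-q}
q_i\ge c\,\frac{x+\wt x}{2},\qquad q_i\ge\frac{|Y|+|\wt Y|}{6\beta},\qquad
q_i\ge\frac c4(y-\wt y)^2 .
\end{equation}
Also $q_i\le C$, $\ \eps<1$ and $c\beta\le p_i\le3c\beta<1/\eps$.

\begin{lemma}\label{lem-key}
If $i<j$ are consecutive visits of a pair, there is a time $t$ with $i<t<j$ and
\[
q_i\ge4\lambda^{t-i-1},\qquad q_j\ge4\lambda^{j-t-1}.
\]
In particular $q_iq_j\ge16\lambda^{j-i-2}$.
\end{lemma}
\begin{proof}
Let $\omega_n$ be the common row at time $n$. Both orbits are in $V_1$ at time
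$i+1$ and in $V_0$ at time $j$. Let $t$ be the last time before $j$ at which they
are outside $V_0$. Their abscissae are at least $d$ at time $t$, and
$\omega_t=\dots=\omega_{j-1}=0$. So their abscissae at time $j$ are at least
$d\lambda^{j-t}$.

The word $\omega_t\omega_{t+1}$ is $00$ or $01$, and these do not occur in
$\omega^*_1\omega^*_2\dots$. So there is a first $s$ with $i<s\le t+1$ and
$\omega_s\ne\omega^*_{s-i}$. The heights of $M_s$ and $F^{s-i}(\xi)$ differ by at
least $d$. These points are the images of $M_{i+1}$ and $F(\xi)$ under the same
$s-i-1\le t-i$ affine branches, each of which expands by less than $1/\lambda$.
Hence $|Y|\ge d\lambda^{t-i}$, and likewise for $\wt Y$.

The result now follows from \eqref{eq-q}, because
$cd\ge d/(3\beta)\ge4/\lambda$ by (F1).
\end{proof}

For a solution $z$ and a visit $i$ we set
\[
w_i=\sqrt{q_i}\,|v_i|.
\]
We also set $\kappa=1/(\rho\sqrt\lambda)$. By \eqref{eq-rates},
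$\lambda<1/\rho<\kappa^2<1$. We say that $z$ has \emph{type u} at $i$ if
$|p_iu_i|\le\frac14q_i|v_i|$, and \emph{type s} at $i$ if
$|v_{i+1}|\le\frac14q_i|v_i|$. By \eqref{eq-rec},
\begin{equation}\label{eq-type}
\text{type u}\ \Rightarrow\ |v_{i+1}|\ge\tfrac34q_i|v_i|,\qquad
\text{type s}\ \Rightarrow\ |p_iu_i|\ge\tfrac34q_i|v_i|.
\end{equation}

\begin{lemma}\label{lem-dom}
Let $z$ be a solution, and let $i<j$ be consecutive visits.
\begin{enumerate}
\item[(a)] $|p_ju_j|\le\frac14\lambda^{(j-i)/2}\sqrt{q_j}\,w_i$ and
$|v_{i+1}|\le\frac14\kappa^{j-i}\sqrt{q_i}\,w_j$.
\item[(b)] If $z$ has type u at $i$, then $w_j\ge3\kappa^{-(j-i)}w_i$ and $z$ has
type u at $j$. If $z$ has type s at $j$, then
$w_j\le\frac13\lambda^{(j-i)/2}w_i$ and $z$ has type s at $i$.
\item[(c)] If there are infinitely many visits in the future, then $w$ is bounded
in the future if and only if $z$ has type s at every visit. The same holds for
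the past and type u.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq-rec}, $|p_ju_j|\le\lambda^{j-i-1}|v_i|$ and
$|v_{i+1}|\le\rho^{-(j-i-1)}|v_j|$. Multiply the right-hand sides by
$\frac14\lambda^{1-(j-i)/2}\sqrt{q_iq_j}$, which is at least $1$ by
Lemma~\ref{lem-key}. Since $\lambda\rho<1$, this gives (a).

By (a), $w_i\le w_j$ implies type u at $j$, and $w_j\le w_i$ implies type s at
$i$. Combining (a) with \eqref{eq-type} gives the two inequalities in (b), and
hence all of (b).

If $z$ has type s at every visit, then $w$ is non-increasing by (b). Conversely,
if $w_j>w_i$ for some consecutive visits, then $z$ has type u at $j$, and $w$ is
unbounded by (b). So if $w$ is bounded in the future, it is non-increasing and
$z$ has type s at every visit. The argument for the past is symmetric.
\end{proof}

\subsection{The conjugacy}

\begin{proposition}\label{prop-holder}
If two orbits form a pair on $[-n,n]$, then
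$\|M_0-\wt M_0\|\le C\kappa^{n/2}$.
\end{proposition}
\begin{proof}
Let $z$ be their difference. Its norm is at most $1$ on $[-n,n+1]$. At a visit
$i$, \eqref{eq-rec} gives
\[
w_i^2\le|p_iu_i|\,|v_i|+|v_{i+1}|\,|v_i| .
\]
By Lemma~\ref{lem-dom}(a), the first term is at most
$\frac14\kappa^{i-h}w_hw_i$ if $h$ is the previous visit, and the second is at
most $\frac14\kappa^{j-i}w_jw_i$ if $j$ is the next one. If there is no previous
visit in $[-n,n]$, the first term is at most $C\lambda^{n+i}$. If there is no
next one, the second is at most $\rho^{-(n-i)}$. Both of these bounds are at most
$C\kappa^{2(n-|i|)}$.

Let $W$ be the maximum of $\kappa^{|i|-n}w_i$ over the visits. At a visit where
it is attained, multiply the inequality by $\kappa^{2(|i|-n)}$. Since
$|h|\le|i|+(i-h)$ and $|j|\le|i|+(j-i)$, we get $W^2\le\frac12W^2+C$. So
$W\le C$. The last inequality in \eqref{eq-q} says that $w_i^2\ge cv_i^4/4$, and
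therefore
\[
|v_i|\le C\kappa^{(n-|i|)/2}\quad\text{at every visit.}
\]
Finally, $|v_0|\le\rho^{-j}|v_j|$ if $j$ is the first visit in $[0,n]$, and
$|v_0|\le\rho^{-n}$ if there is none. Similarly, $|u_0|\le\lambda^{|h|-1}|v_h|$ if
$h$ is the last visit in $[-n,0)$, and $|u_0|\le\lambda^n$ if there is none. In
every case the bound is at most $C\kappa^{n/2}$.
\end{proof}

\begin{corollary}\label{cor-conj}
The itinerary map $\Lambda\to\{0,1,2\}^\Z$ is a conjugacy. It is H\"older
continuous, and so is its inverse.
\end{corollary}
\begin{proof}
It is onto by Lemma~\ref{lem-cross}. Two orbits whose itineraries agree on
$[-n-n_c-1,n+k_c]$ form a pair on $[-n,n]$, by Lemma~\ref{lem-visit}. So
Proposition~\ref{prop-holder} shows that the map is injective, with H\"older
inverse. If the itineraries of $M$ and $\wt M$ differ at time $n$, then
$d\le L^{|n|}\|M-\wt M\|$, where $L$ is a Lipschitz constant for $F^{\pm1}$ on
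$\CQ$. So the map itself is H\"older.
\end{proof}

This proves item 2 of the theorem.

\section{Invariant manifolds, expansion and contraction}\label{sec-mani}

\subsection{Stable and unstable manifolds}

For $M\in\Lambda$, let $W^s(M)$ be the set of points $M'$ of the plane such that
$\|M'_n-M_n\|\to0$ as $n\to+\infty$. Define $W^u(M)$ in the same way with
$n\to-\infty$.

\begin{proposition}\label{prop-mani}
For every $M\in\Lambda$, the sets $W^s(M)$ and $W^u(M)$ are injectively immersed
$C^1$ curves. Let $E^s(M)$ and $E^u(M)$ be their tangent lines at $M$. A solution
starting in $E^s(M)$ has type s at every visit, and $v_n=0$ if there is no visit
in $[n,+\infty)$. A solution starting in $E^u(M)$ has type u at every visit, and
$u_n=0$ if there is no visit in $(-\infty,n)$.
\end{proposition}
\begin{proof}
Let $\omega$ be the itinerary of $M$. By Lemma~\ref{lem-visit} the set
$\Lambda\setminus U$ is compact. So at a time $n$ that is not a visit, all points
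within a fixed small distance of $M_n$ are moved by the same affine branch.

\medskip\noindent{\bf Finitely many visits in the future.}
Then $W^s(M)$ is the increasing union, over large $n$, of the preimages under
$F^n$ of short horizontal segments of fixed length centred at $M_n$. At the last
visit $i$, if there is one, a tangent solution has $v_{i+1}=0$ and so has type s.
Lemma~\ref{lem-dom}(b) carries this to the earlier visits.

\medskip\noindent{\bf Infinitely many visits in the future.}
For a visit $i$, put
\[
\Gamma_i=\{M':\ M'_{n-i}\in H_{\omega_n}\text{ for all }n\ge i-n_c-1\}.
\]
We show that $\Gamma_i$ is a $C^1$ graph over $[0,\lambda^{n_c+1}]$, taking $i=0$
to simplify the notation. By Lemma~\ref{lem-cross}, $\Gamma_0$ projects onto this
interval. By Lemma~\ref{lem-visit}, any two points of $\Gamma_0$ form a pair on
$[0,+\infty)$, with the same visits as $M$. Their difference is bounded, so it
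has type s at every visit by Lemma~\ref{lem-dom}(c). By Lemma~\ref{lem-key},
$q_0$ has a positive lower bound that depends only on the time of the next visit.
Thus \eqref{eq-type} bounds $|v_0|$ by a fixed multiple of $|u_0|$, and
$\Gamma_0$ is a Lipschitz graph.

Now let two distinct points of $\Gamma_0$ tend to $M'\in\Gamma_0$. At each time,
the coefficients of \eqref{eq-rec} tend to those of $DF$ along the orbit of $M'$.
Having type s is a closed condition. So any limit of the normalized differences
is a unit vector at $M'$ whose orbit has type s at every visit in $[0,+\infty)$.
By Lemma~\ref{lem-dom}(c), the vectors with this property form a linear subspace.
By \eqref{eq-type}, this subspace contains no non-zero vertical vector, so it is
a non-vertical line. All the chords therefore converge to this line. The function
whose graph is $\Gamma_0$ is thus strictly differentiable at every point, which
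means that it is $C^1$. Its tangent vectors have type s, as required.

If $i<j$ are consecutive visits, then $F^{j-i}(\Gamma_i)\subset\Gamma_j$. This
image misses the endpoints of $\Gamma_j$, because the condition $0<x<1$ holds at
time $i+1$ and is preserved by the affine branches up to time $j-n_c-1$. Hence
$\bigcup_iF^{-i}(\Gamma_i)$ is an injectively immersed curve through $M$. It lies
in $W^s(M)$ by Proposition~\ref{prop-holder}.

Conversely, let $M'\in W^s(M)$, and let $i<j$ be consecutive late visits. The
point $M'_{i+1}$ is near $V_1$, so its abscissa is in $[0,1]$. The point $M'_j$
is near $H_1$, so its ordinate is in $[0,1]$. The affine branches acting in
between carry the first property forward and the second backward. So
$M'_n\in\CQ$ for all large $n$. Then $M'_n\in H_{\omega_n}$ for all large $n$,
and $M'_i\in\Gamma_i$ for a late visit $i$.

\medskip\noindent{\bf The unstable manifold.}
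Reverse time and exchange the coordinates. With finitely many visits in the past,
use vertical segments. Otherwise define $\Gamma_i$ by the conditions
$M'_{n-i}\in H_{\omega_n}$ for $n\le i+k_c$. Two points of $\Gamma_0$ form a pair
on $(-\infty,0]$, and their difference has type u at every visit. So
$|v_1|\ge\frac{3}{4\eps}q_0|u_1|$ by \eqref{eq-type}. Together with
Lemmas~\ref{lem-cross} and~\ref{lem-key}, this shows that $F(\Gamma_0)$ is a
Lipschitz graph over the vertical side of the horizontal strip of generation
$k_c$ of $F_0(\xi)$. The rest of the argument is unchanged, with type u in place
of type s and the condition $0<y<1$ in place of $0<x<1$.
\end{proof}

The line fields $E^s$ and $E^u$ are invariant, since the manifolds are. This
proves item 4.

\subsection{Expansion and contraction}

From now on each orbit in $\Lambda$ is paired with itself. Thus
$q_i=c(3y^2+x+\theta)$ at a visit $M_i=\xi+(x,y)$.

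\begin{definition}\label{def-tube}
The \emph{critical tube} of a visit $i$ is the set of times $n$ such that
$q_i<\lambda^{|n-i|}$. For $M\in\Lambda$, let $\ell(M)$ be the infimum of $1$ and
of the numbers $q_i\lambda^{-|i|}$, where $i$ runs over the visits of its orbit.
\end{definition}

So $\ell(M_n)=1$ exactly when $n$ lies in no tube. A non-empty tube is an
interval centred at its visit. Hence the time $t$ of Lemma~\ref{lem-key} lies in
no tube, and the tubes are disjoint. It follows that $\ell(M)>0$ unless some
$q_i$ vanishes, that is, unless $\theta=0$ and $M\in\CO(\xi)$. By \eqref{eq-q}
and (F1), these tubes lie in the interior of those of
\cite[Definition 3.4]{LR}.

\begin{proposition}\label{prop-rates}
If $\ell(M)>0$, then for all $n\ge0$
\[
\|DF^n|_{E^u(M)}\|\ge C^{-1}\ell(M)^2\rho^{n/5},\qquad
\|DF^n|_{E^s(M)}\|\le\frac{C\lambda^{n/2}}{\sqrt{\ell(M)\,\ell(M_n)}} .
\]
Moreover $\|DF^n|_{E^s(M)}\|\to0$.
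\end{proposition}
\begin{proof}
Write $\ell_n=\ell(M_n)$, so that $q_i\ge\ell_n\lambda^{|i-n|}$ for every visit
$i$ and every $n$. Let $z$ be a solution with $\|z_0\|=1$.

\medskip\noindent{\bf Expansion.}
Let $z_0\in E^u(M)$. Either $u_0=0$, or there is a last visit $h<0$. In the
second case \eqref{eq-type} gives
$|v_0|\ge\frac34q_h|v_h|\ge\frac34\lambda\ell_0|u_0|$. In both cases
$|v_0|\ge\ell_0/C$. So $|v_n|\ge\rho^n\ell_0/C$ up to and including the first
visit $i\ge0$, or for all $n\ge0$ if there is no such visit. At that visit
\[
w_i\ge C^{-1}\ell_0^{3/2}\kappa^{-i},
\]
and by Lemma~\ref{lem-dom}(b) the same bound holds at all later visits. For the
remaining times $n$, let $i\ge0$ be the last visit before $n$, and put $m=n-i-1$.
Then $|u_n|=\eps\lambda^m|v_i|$ and $|v_n|\ge\frac34\rho^mq_i|v_i|$. Hence
\[
\|z_n\|\ge|u_n|^{1/3}|v_n|^{2/3}\ge C^{-1}(\lambda\rho^2)^{m/3}q_i^{1/6}w_i
\ge C^{-1}\ell_0^{5/3}(\lambda\rho^2)^{m/3}(\lambda^{2/3}\rho)^i .
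\]
By \eqref{eq-rates}, both $(\lambda\rho^2)^{1/3}$ and $\lambda^{2/3}\rho$ exceed
$\rho^{1/5}$.

\medskip\noindent{\bf Contraction.}
Let $z_0\in E^s(M)$. At the first visit $i\ge0$, \eqref{eq-type} gives
\[
w_i\le\tfrac43|p_iu_i|/\sqrt{q_i}\le C\lambda^{i/2}/\sqrt{\ell_0},
\]
and by Lemma~\ref{lem-dom}(b) the same bound holds at all later visits. So every
visit $i\ge0$ satisfies
\[
|v_i|\le C\lambda^{(i-|i-n|)/2}/\sqrt{\ell_0\ell_n}.
\]
Now $|v_n|\le|v_j|$ if $j$ is the first visit in $[n,+\infty)$, and $v_n=0$ if
there is none. Also $|u_n|\le\lambda^{n-i-1}|v_i|$ if $i$ is the last visit in
$[0,n)$, and $|u_n|\le\lambda^n$ if there is none. In every case we obtain the
stated bound.

The last assertion is clear if there are finitely many visits in the future.
Otherwise let $i<j$ be consecutive visits. Lemma~\ref{lem-key} gives
$q_j\ge\lambda^{j-i}$, so $|v_j|\le w_i$ by Lemma~\ref{lem-dom}(b). Thus $v$
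tends to $0$ along the visits, and $\|z_n\|\le\max(|v_i|,|v_j|)$ for $i<n\le j$.
\end{proof}

In particular $E^u(M)\ne E^s(M)$ whenever $\ell(M)>0$. This proves item 3.

\section{Final remarks}\label{sec-final}

We return to $\theta=0$ and prove items 1 and 5 and the corollary.

\subsection{The tangency}

The left side of $\CQ$ lies in the unstable manifold of the fixed point
$P=(0,0)$. Let $Q\in\Lambda$ have future itinerary $\omega^*_1\omega^*_2\dots$ and
a past chosen so that the word $01$ never occurs. One may take the past
$\dots222$, or take $Q$ periodic if its future is periodic. The horizontal
segment of $\CQ$ through $Q$ contains $F(\xi)$. Its forward images avoid $R_4$,
so it lies in $W^s(Q)$. Since
\[
F(\xi+(0,y))=F(\xi)+(-\eps y,-cy^3),
\]
the curves $W^u(P)$ and $W^s(Q)$ have a cubic tangency at $F(\xi)$. By item 3
there is no other orbit of tangency in $\Lambda$. The points $P$ and $Q$ belong
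to the limit set, because $\Lambda$ contains a dense forward orbit by
Corollary~\ref{cor-conj}.

By Lemma~\ref{lem-exist}, $\omega^*_1\omega^*_2\dots$ can be any infinite
concatenation of the blocks $021$ and $0212$. These sequences give a Cantor set
of stable leaves, which proves item 5. All but countably many of them are not
eventually periodic. For those, the periodic points of $\Lambda$ are hyperbolic
and their invariant manifolds meet transversally in $\Lambda$, which is the
Kupka-Smale property.

\subsection{Approximation by uniformly hyperbolic maps}

The map $F$ is not uniformly hyperbolic, because the vertical vector at $\xi$
tends to $0$ under both forward and backward iteration. Let $\chi$ be a smooth
function equal to $1$ on $\mr$ and supported in the interior of $U$. For
$M=\xi+(x,y)$ put
\[
F_\theta(M)=F(M)-\bigl(0,\ c\,\theta\,y\,\chi(M)\bigr).
\]
As $\theta\to0^+$, the maps $F_\theta$ tend to $F$ in the $C^r$ topology, and they
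are diffeomorphisms for small $\theta$. They satisfy (F2), and (F1) with
$y^2+x+\theta$. They satisfy the first part of (F3) because the abscissae are
unchanged, and the second part by compactness. So Sections~\ref{sec-pairs}
and~\ref{sec-mani} apply to $F_\theta$. Now $q_i\ge c\theta$ at every visit, so
$\ell\ge\min(1,c\theta)$ everywhere. Proposition~\ref{prop-rates} then says that
$F_\theta$ is uniformly hyperbolic. This proves item 1 and completes the proof of
the theorem.

\subsection{Equilibrium states}

A H\"older function on a topologically mixing subshift of finite type has a
unique equilibrium state \cite[Theorem 1.22]{B}. The conjugacy of
Corollary~\ref{cor-conj} preserves H\"older functions, invariant measures and
entropy. The corollary follows.

\subsection{Contraction inside the tubes}

The following statement is not needed for the theorem. It shows that item 3
cannot be extended to all times.

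\begin{proposition}\label{prop-sharp}
There are $F\in\CA$ and $M\in\Lambda\setminus\CO(\xi)$ such that
\[
\limsup_{n\to+\infty}\frac1n\log\|DF^n|_{E^s(M)}\|=0 .
\]
\end{proposition}
\begin{proof}
Consider a visit $M_j=\xi+(x,y)$ with $j=t+m$, $t\ge0$ and
$\omega_t=\dots=\omega_{j-1}=0$. Call it \emph{flat} if $3y^2<x$. Then
$q_j\le2c\lambda^m$. A solution starting in $E^s(M)$ has type s, so
$\frac54q_j|v_j|\ge|p_ju_j|\ge c\beta\lambda^m|u_t|$. As $|v_j|\ge|v_t|$, we get
\[
\|z_j\|\ge\tfrac25\beta\|z_t\|\ge\tfrac25\beta L^{-t}\|z_0\|,
\]
where $L$ bounds $\|DF^{-1}\|$ on $\CQ$. It is therefore enough to find an orbit
with infinitely many flat visits for which $t\to\infty$ and $m\ge t^2$.

The construction of Lemma~\ref{lem-exist} can be carried out continuously for
$\lambda$ in a small interval, keeping the rows, $\omega^*$, $b$, $c$, $d$, $n_c$
and $k_c$ fixed. The point with itinerary $\omega$ then depends continuously on
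$(\lambda,\omega)$, by compactness and uniqueness. We fix the past $\dots222$ and
choose $\lambda$ and the future by induction.

Suppose we are given an interval $[\lambda_1,\lambda_2]$ and a word
$\omega_0\dots\omega_{t-1}$ ending in $2$. If $\omega^*_k=1$, the two sequences
$\omega^*_1\dots\omega^*_{k-1}a22\dots$ with $a\in\{0,2\}$ contain no $01$. They
define horizontal leaves that do not depend on $\lambda$, one on each side of
$F(\xi)$. Let $\eta$ be the sequence of the upper leaf, and let $Y>0$ be its
height above $F(\xi)$. Taking $k$ large makes $Y$ so small that
\[
b\lambda_1^m<Y<bd\lambda_2^m\quad\text{for some integer }m\ge\max(t^2,n_c+1).
\]
Continue the word by $0^m1\eta$. Then $j=t+m$ is a visit, with
$d\lambda^m\le x\le\lambda^m$ and $cy(y^2+x)=bx-Y$. So $y<0$ for
$\lambda=\lambda_1$ and $y>0$ for $\lambda=\lambda_2$, and $y$ vanishes for some
$\lambda$ in between. By continuity, the visit is flat on a smaller closed
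interval of parameters, for all itineraries that share a long enough initial word
with this one. That word can be taken to end in $2$, and we repeat the step. Any
$\lambda$ in the intersection of the intervals, with the limit itinerary, has the
required property.
\end{proof}

\end{document}
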